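\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}

\title{Foliated minimal models and local flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cascini, Mascharak and Spicer: the
output of the MMP for a rank one foliation with canonical singularities and
pseudo-effective canonical divisor is unique. The proof rests on the
observation that a crepant birational map is Lipschitz along the local flow
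of the foliation. It uses no cone theorem, adjunction or Bertini-type
statement, and it does not require $\mathbb Q$-factoriality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Different runs of the minimal model programme may end with different
varieties, and by a theorem of Kawamata these differ by flops \cite{Kaw08}.
Results of the same kind hold for co-rank one foliations on threefolds
\cite{JV23,CM24}. For foliations of rank one, Cascini, Mascharak and Spicer
discovered that no flops are needed \cite[Theorem 1.1]{CMS26}. This note
gives an elementary proof of their theorem, in the following form:

\begin{theorem}\label{t_main}
Let $\F$ be a rank one foliation with canonical singularities on a normal
projective variety $X$, with $K_{\F}$ $\mathbb Q$-Cartier and
pseudo-effective. For $i=1,2$, let $f_i\colon X\dashrightarrow Y_i$ be an
output of a $K_{\F}$-MMP.

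Then $\phi\coloneqq f_2\circ f_1^{-1}\colon Y_1\dashrightarrow Y_2$ is an
isomorphism.
\end{theorem}

In \cite{CMS26} the variety $X$ is also assumed to be $\mathbb Q$-factorial.
The proof there perturbs the canonical divisor of the foliation on $Y_1$ by
the strict transform of an ample divisor on $Y_2$. The singularities of the
resulting pair are controlled by a Bertini-type theorem, proved with foliated
jets, and by inversion of adjunction along leaves. The cone theorem for
foliated pairs \cite[Theorem 4.8]{CS23} then produces an invariant curve along
which $\phi$ is not an isomorphism, and this is excluded by comparing
discrepancies. Li \cite[Theorem 1.2]{Li26} avoids the Bertini-type theorem by
first proving a cone theorem for generalised foliated quadruples. Li's result
allows a boundary and a nef part, which we do not consider, and again assumes
$\mathbb Q$-factoriality.

\medskip

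We do not perturb the canonical divisor, and we do not look for a curve.
Instead, we show directly that the whole indeterminacy locus of $\phi$ is
invariant. Suppose that the foliation is generated near $p\in Y_1$ by a vector
field, with flow $\Phi_t$. Since $\phi$ is crepant, its derivative along this
vector field is bounded, and so
\[
    \dist\bigl(\phi(x),\phi(\Phi_t(x))\bigr)\le M|t|
\]
with $M$ independent of $x$. If the orbit of $p$ leaves the indeterminacy
locus, then this estimate forces $\phi(x)$ to have a limit as $x\to p$, and
$\phi$ is regular at $p$. Thus the indeterminacy locus is a union of orbits.
If it is not empty, then blowing it up gives a divisor of non-positive
discrepancy, and neither MMP can have modified the centre of such a divisor.

The flow argument (Lemma \ref{l_flow} and Theorem \ref{t_ind}) is the
contribution of this note. The final comparison of discrepancies is the one
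made in \cite{CMS26}. The blow-up computation (Lemma \ref{l_blowup}) goes back
to Bogomolov and McQuillan \cite[Lemma I.1.3]{BM16}; see also
\cite[Lemmas 2.8 and 2.9]{CS25} and \cite[Lemmas 3.1 and 4.1]{Li26}. We include
proofs of both. Extension of meromorphic maps also plays a central role, in a
much deeper form, in Brunella's work on foliations by curves \cite{Bru10},
which we do not use.

\section{Preliminaries}

All varieties are irreducible and defined over $\mathbb C$.

\subsection{Notations}\label{s_notation}
We write $\Ind\psi$ for the indeterminacy locus of a rational map $\psi$.
Given a prime divisor $E$ over a variety, $\mathcal O_E$ denotes its valuation
ring, and $m_ED$ denotes its coefficient in a divisor $D$.

Let $\F$ be a {\bf rank one foliation} on a normal variety $Y$, that is, a
saturated rank one subsheaf $T_{\F}\subset T_Y$. Fix a derivation $\delta$ of
$\mathbb C(Y)$ which spans $T_{\F}$ at the generic point, and define the Weil
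divisor $K_{\F}$ by $T_{\F}=\mathcal O_Y(-K_{\F})\cdot\delta$. As $T_{\F}$
consists of the multiples of $\delta$ which preserve $\mathcal O_Y$, we have
\begin{equation}\label{e_K}
    m_EK_{\F}=-\min\{\ord_E(\delta z)\mid z\in\mathcal O_E\}
\end{equation}
for each prime divisor $E\subset Y$. We use the same $\delta$ for the induced
foliation $\F_W$ on every normal birational model $W$, so that canonical
divisors are compatible with push-forward.

Suppose that $K_{\F}$ is $\mathbb Q$-Cartier. If $g\colon W\to Y$ is a
birational morphism and $E\subset W$ is a prime divisor, the {\bf discrepancy}
of $E$ is $a(E,\F)\coloneqq m_E(K_{\F_W}-g^*K_{\F})$. It vanishes unless $E$ is
exceptional. The foliation has {\bf canonical singularities} if
$a(E,\F)\ge 0$ for all $E$.

\medskip

Besides Zariski's main theorem, we use three classical facts.
\begin{itemize}
\item (Negativity lemma, \cite[Lemma 3.39]{KM98}.) Let $\mu\colon W\to T$ be a
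proper birational morphism of normal varieties, and let $D$ be a
$\mathbb Q$-Cartier divisor with $-D$ $\mu$-nef and $\mu_*D\ge0$. Then $D\ge0$,
and $\Supp D$ is a union of fibres of $\mu$.
\item (Seidenberg, \cite{Sei66}.) A derivation of a finitely generated domain
over $\mathbb C$ preserves its integral closure.
\item (Zariski, \cite[Lemma 2.45]{KM98}.) A discrete valuation ring of
$\mathbb C(Y)$ with a centre on $Y$, and with residue field of transcendence
degree $\dim Y-1$, is $\mathcal O_E$ for a prime divisor $E$ over $Y$.
\end{itemize}

\subsection{Index one covers}\label{s_cover}
Suppose that $rK_{\F}$ is Cartier, where $r$ is a positive integer. Let
$U\subset Y$ be an affine open set on which $rK_{\F}$ is the divisor of a
rational function $h$. Let $\pi\colon V\to U$ be the normalisation of $U$ in the
field $\mathbb C(Y)(\xi)$, where $\xi^r=h$. This is a finite Galois cover. We
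extend $\delta$ to $\mathbb C(V)$ and set
\[
    \partial\coloneqq\xi\delta .
\]
Then $\partial$ is a regular vector field on $V$. Indeed, let $k$ be an equation
of $K_{\F}$ at a codimension one point of $U$. At this point $k\delta$ is regular
and $h/k^r$ is a unit. Hence, over it, $\pi$ is \'etale and
$\partial=(\xi/k)\,k\delta$ is regular. As $V$ is normal, $\partial$ is regular
everywhere.

For $z\in\mathbb C(Y)$ we have $(\partial z)^r=h(\delta z)^r\in\mathbb C(Y)$.
So if the centre of a divisor $E$ over $Y$ meets $U$, then \eqref{e_K} gives
\begin{equation}\label{e_a}
    a(E,\F)=-\frac1r\min\bigl\{\ord_E\bigl((\partial z)^r\bigr)
    \bigm| z\in\mathcal O_E\bigr\}.
\end{equation}

\subsection{Outputs of the MMP}\label{s_mmp}
Let $\F$ be a rank one foliation on a normal projective variety $X$, with
$K_{\F}$ $\mathbb Q$-Cartier. A {\bf step} of a $K_{\F}$-MMP is a map
$X\dashrightarrow X'$ given by birational morphisms $X\to T\leftarrow X'$ of
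normal projective varieties, such that $X'\to T$ contracts no divisor and both
$-K_{\F}$ and $K_{\F_{X'}}$ are $\mathbb Q$-Cartier and ample over $T$. This
covers flips, and also divisorial contractions, for which $X'=T$. When $K_{\F}$
is pseudo-effective, an {\bf output} is a finite composition of steps
$X\dashrightarrow Y$ with $K_{\F_Y}$ nef.

The next lemma is standard (cf. \cite[Lemma 3.38]{KM98} and
\cite[Lemma 2.7]{CS25}).

\begin{lemma}\label{l_mmp}
For $i=1,2$, let $f_i\colon X\dashrightarrow Y_i$ be an output of a
$K_{\F}$-MMP, with induced foliation $\F_i$.

Then:
\begin{enumerate}
\item $a(E,\F)\le a(E,\F_i)$ for every prime divisor $E$ over $X$. If equality
holds, then $f_i$ is an isomorphism between neighbourhoods of the generic points
of the centres of $E$.
\item $g_1^*K_{\F_1}=g_2^*K_{\F_2}$ on a common resolution
$g_i\colon W\to Y_i$. In particular, $a(E,\F_1)=a(E,\F_2)$ for every $E$.
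\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough to treat one step $X\to T\leftarrow X'$. Take a common
resolution $g\colon W\to X$, $g'\colon W\to X'$ on which $E$ is a divisor, and let
$D\coloneqq g^*K_{\F}-g'^*K_{\F_{X'}}$. Then $m_ED=a(E,\F_{X'})-a(E,\F)$, and the
negativity lemma over $T$ gives $D\ge0$. If $m_ED=0$, it also shows that the
fibre of $W\to T$ through a general point of $E$ misses $\Supp D$. By relative
ampleness, both $g$ and $g'$ contract every curve in this fibre. By Zariski's
main theorem, $X\to T$ and $X'\to T$ are then isomorphisms over a neighbourhood
of the corresponding point of $T$.

For (2) we may assume that there is also a morphism $g\colon W\to X$. The divisor
$D_i\coloneqq g^*K_{\F}-g_i^*K_{\F_i}$ is effective by (1), and it is
$g_i$-exceptional because $f_i$ extracts no divisor. Since
$D_1-D_2=g_2^*K_{\F_2}-g_1^*K_{\F_1}$ is $g_1$-nef, the negativity lemma gives
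$D_2\ge D_1$. By symmetry, $D_1=D_2$.
\end{proof}

\section{Uniqueness of minimal models}

In this section we prove Theorem \ref{t_main}. The main point is the following
lemma, in which lengths and distances in $\mathbb P^N$ are measured in the
Fubini--Study metric.

\begin{lemma}\label{l_flow}
Let $\partial$ be a regular vector field on a normal affine variety $V$, let
$\psi\colon V\dashrightarrow\mathbb P^N$ be a rational map and let
$Z\coloneqq\Ind\psi$. Suppose that every point of $V$ has a Euclidean
neighbourhood $\Omega$ such that $\|d\psi(\partial)\|$ is bounded on
$\Omega\setminus Z$.

Then $\partial(I_Z)\subset I_Z$, where $I_Z$ is the ideal of functions vanishing
on $Z$.
\end{lemma}

\begin{proof}
Embed $V$ in $\mathbb C^m$ and lift $\partial$ to a polynomial vector field. The
lift preserves the ideal of $V$, so by Taylor's formula its local holomorphic
flow $\Phi_t$ preserves $V$.

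Fix $p\in Z$ and a neighbourhood $\Omega$ of $p$ with
$\|d\psi(\partial)\|\le M$ on $\Omega\setminus Z$. Choose a disc
$\mathbb D\subset\mathbb C$ centred at $0$ and a neighbourhood $\Omega'$ of $p$
such that $\Phi_t(x)$ is defined and lies in $\Omega$ for all $t\in\mathbb D$ and
$x\in\Omega'$. It suffices to show that $\Phi_t(p)\in Z$ for all $t\in\mathbb D$:
differentiating at $t=0$ then gives $(\partial s)(p)=0$ for all $s\in I_Z$.

Let $x\in\Omega'\setminus Z$. Then $\Phi_t(x)\in Z$ only for a discrete set of
$t\in\mathbb D$. The map $t\mapsto\psi(\Phi_t(x))$ is meromorphic, so it extends
to a holomorphic map $\mathbb D\to\mathbb P^N$, whose derivative has norm at most
$M$. Therefore
\begin{equation}\label{e_lip}
    \dist\bigl(\psi(x),\psi(\Phi_t(x))\bigr)\le M|t|
    \qquad\text{whenever }\Phi_t(x)\notin Z.
\end{equation}

Suppose that the orbit of $p$ is not contained in $Z$. Then $\Phi_t(p)\notin Z$
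for all small $t\ne0$. Let $\Gamma\subset V\times\mathbb P^N$ be the closure of
the graph of $\psi$, which is the same in the Zariski and Euclidean topologies.
Given $(p,y)\in\Gamma$, choose $x_n\in\Omega'\setminus Z$ with $x_n\to p$ and
$\psi(x_n)\to y$. Fix a small $t\neq0$. As $\psi$ is defined and continuous near
$\Phi_t(p)$, we may put $x=x_n$ in \eqref{e_lip} and let $n\to\infty$, to get
\[
    \dist\bigl(y,\psi(\Phi_t(p))\bigr)\le M|t|.
\]
Hence $y=\lim_{t\to0}\psi(\Phi_t(p))$, and the fibre of $\Gamma\to V$ over $p$ is
a single point. Since $V$ is normal, Zariski's main theorem shows that $\psi$ is
regular at $p$. This contradicts $p\in Z$.
\end{proof}

\begin{lemma}\label{l_blowup}
Let $\pi\colon V\to U$ and $\partial$ be as in \S\ref{s_cover}. Let
$Z\subsetneq V$ be a non-empty closed subset whose ideal $I$ satisfies
$\partial(I)\subset I$.

Then there is a prime divisor $E$ over $U$, with centre contained in $\pi(Z)$,
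such that $a(E,\F)\le0$.
\end{lemma}

\begin{proof}
The blow-up of $I$ is covered by the spectra of the rings $\mathcal O(V)[I/s]$,
with $0\ne s\in I$. These rings are preserved by $\partial$, because
\[
    \partial\Bigl(\frac{s'}{s}\Bigr)
    =\frac{\partial s'}{s}-\frac{s'}{s}\cdot\frac{\partial s}{s}
    \qquad\text{for }s'\in I.
\]
By Seidenberg's theorem, so are their integral closures. The preimage of $Z$ in
the normalised blow-up has pure codimension one. Let $R$ be the local ring at one
of its generic points. Then $\partial(R)\subset R$.

As $\pi$ is finite, the residue field of $R$ is finite over that of the discrete
valuation ring $R\cap\mathbb C(U)$. Hence $R\cap\mathbb C(U)=\mathcal O_E$ for a
prime divisor $E$ over $U$, whose centre lies in $\pi(Z)$. For each
$z\in\mathcal O_E$ we have $(\partial z)^r\in R\cap\mathbb C(U)=\mathcal O_E$, so
$a(E,\F)\le0$ by \eqref{e_a}.
\end{proof}

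\begin{theorem}\label{t_ind}
Let $\phi\colon Y\dashrightarrow Y'$ be a birational map of normal projective
varieties which is not a morphism. Let $\F$ be a rank one foliation on $Y$ and let
$\F'$ be the induced foliation on $Y'$. Suppose that $K_{\F}$ and $K_{\F'}$ are
$\mathbb Q$-Cartier, and that $g^*K_{\F}\ge g'^*K_{\F'}$ on a common resolution
$g\colon W\to Y$, $g'\colon W\to Y'$.

Then $\Ind\phi$ contains the centre of a prime divisor $E$ over $Y$ with
$a(E,\F)\le0$.
\end{theorem}

\begin{proof}
Choose $r$ so that $rK_{\F}$ and $rK_{\F'}$ are Cartier. Take $h$,
$\pi\colon V\to U$ and $\partial$ as in \S\ref{s_cover}, with
$U\cap\Ind\phi\ne\emptyset$. Embed $Y'$ in $\mathbb P^N$ and set
$\psi\coloneqq\phi\circ\pi\colon V\dashrightarrow\mathbb P^N$. Since $\psi$ is
invariant under the Galois group, and $U$ is the quotient of $V$ by this group, we
have $\Ind\psi=\pi^{-1}(\Ind\phi)$. By Lemmas \ref{l_flow} and \ref{l_blowup}, it
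is enough to show that $\|d\psi(\partial)\|$ is bounded near each point $p\in V$.

Let $w\in g^{-1}(\pi(p))$. Let $z_1,\dots,z_N$ be the coordinates of a standard
affine chart of $\mathbb P^N$ containing $g'(w)$, viewed as rational functions on
$Y'$, and let $h'$ be an equation of $rK_{\F'}$ near $g'(w)$. By \eqref{e_K}, the
function $h'(\delta z_j)^r$ has no pole along any prime divisor through $g'(w)$, so
it is regular at $g'(w)$. By assumption, $h/h'$ is regular at $w$. Hence
\[
    (\partial z_j)^r=\frac{h}{h'}\cdot h'(\delta z_j)^r
\]
is regular at $w$. The Fubini--Study metric is dominated by the Euclidean metric of
the chart, so $\|d\psi(\partial)\|\le\sum_j|\partial z_j|$ wherever $\psi$ takes
values in the chart. Thus $w$ has a Euclidean neighbourhood $W_w$ such that
$\|d\psi(\partial)\|$ is bounded on the set of $x\in V$ for which $g^{-1}$ is
defined at $\pi(x)$ and sends it into $W_w$.

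As $g$ is proper, finitely many of the $W_w$ cover the preimage of an open
neighbourhood $\Omega_0$ of $\pi(p)$. So $\|d\psi(\partial)\|$ is bounded on a dense
subset of $\pi^{-1}(\Omega_0)\setminus\Ind\psi$, and by continuity on all of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $\F_i$ be the induced foliation on $Y_i$, and suppose that $\phi$ is not a
morphism. By Lemma \ref{l_mmp}(2) and Theorem \ref{t_ind}, there is a prime divisor
$E$ whose centre on $Y_1$ lies in $\Ind\phi$ and which satisfies
$a(E,\F_1)=a(E,\F_2)\le0$. As $\F$ has canonical singularities,
Lemma \ref{l_mmp}(1) gives
\begin{equation}\label{e_chain}
    0\le a(E,\F)\le a(E,\F_i)\le0\qquad\text{for }i=1,2.
\end{equation}
Equality holds throughout, so both $f_1$ and $f_2$ are isomorphisms near the generic
points of the centres of $E$. Then $\phi$ is regular at the generic point of the
centre of $E$ on $Y_1$, a contradiction.

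Hence $\phi$ is a morphism. By symmetry, so is $\phi^{-1}$.
\end{proof}

\begin{remark}\label{r_lc}
Theorem \ref{t_main} remains true if $\F$ is only log canonical, that is, if
$a(E,\F)\ge-\epsilon(E)$ for all $E$, where $\epsilon(E)=0$ if $E$ is invariant and
$\epsilon(E)=1$ otherwise. To see this, in the proof of Lemma \ref{l_blowup} let $v$
be the valuation of $R$ and let $s\in I$ generate $IR$, so that $v(s)>0$ and
$\partial s/s\in R$. For $0\neq z\in R$ we have $z^{v(s)}=us^{v(z)}$ with $u$ a unit,
and taking logarithmic derivatives gives $\partial z/z\in R$. If $E$ is not invariant,
the minimum in \eqref{e_a} is attained at a uniformiser $z$ of $\mathcal O_E$, and so
$a(E,\F)\le-1$. Thus Lemma \ref{l_blowup} and Theorem \ref{t_ind} in fact give
$a(E,\F)\le-\epsilon(E)$, and \eqref{e_chain} holds with $-\epsilon(E)$ at both ends.
\end{remark}

\section{Examples}

We close with two illustrations of the hypotheses. Neither is needed above.

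\subsection{Blowing up a point}
Let $\psi\colon\mathbb C^2\dashrightarrow\mathbb P^1$ be given by $\psi(x,y)=[x:y]$.
For $\partial=x\partial_x-y\partial_y$ we have
$\|d\psi(\partial)\|=2|xy|/(|x|^2+|y|^2)\le1$. Here the blow-up of the origin is
crepant, and the origin is fixed by the flow, as Lemma \ref{l_flow} predicts. For
$\partial=\partial_x$ the origin is moved by the flow. In this case the blow-up has
discrepancy one, and $\|d\psi(\partial)\|=|y|/(|x|^2+|y|^2)$ is unbounded.

\subsection{Nef models which are not outputs from a common variety}
The following example is from \cite[Remark 4.6]{Li26}. Let $B\dashrightarrow B'$ be a
non-trivial flop of smooth projective threefolds and let $C$ be an elliptic curve.
Foliate $B\times C$ and $B'\times C$ by the copies of $C$. Both foliations have
canonical singularities and trivial canonical class, and the map
$B\times C\dashrightarrow B'\times C$ is crepant but is not an isomorphism. Its
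indeterminacy locus is a union of leaves, in agreement with Theorem \ref{t_ind}. What
fails for this map is the equality case of Lemma \ref{l_mmp}(1).

\begin{thebibliography}{CMS26}

\bibitem[BM16]{BM16}
F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in
Foliation theory in algebraic geometry, Simons Symposia, Springer, 2016, 21--51.

\bibitem[Bru10]{Bru10}
M.~Brunella, \emph{Uniformisation of foliations by curves}, in Holomorphic dynamical
systems, Lecture Notes in Math. 1998, Springer, 2010; arXiv:0802.4432.

\bibitem[CMS26]{CMS26}
P.~Cascini, R.~Mascharak and C.~Spicer, \emph{Foliated minimal models and flops},
arXiv:2608.09663.

\bibitem[CS23]{CS23}
P.~Cascini and C.~Spicer, \emph{Foliation adjunction}, arXiv:2309.10697.

\bibitem[CS25]{CS25}
P.~Cascini and C.~Spicer, \emph{On the MMP for rank one foliations on threefolds},
Forum Math. Pi \textbf{13} (2025), e20.

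\bibitem[CM24]{CM24}
P.~Chaudhuri and R.~Mascharak, \emph{Log canonical minimal model program for corank one
foliations on threefolds}, arXiv:2410.05178.

\bibitem[JV23]{JV23}
D.~Jiao and P.~Voegtli, \emph{Flop connections between minimal models for corank 1
foliations over threefolds}, arXiv:2305.19728.

\bibitem[Kaw08]{Kaw08}
Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci.
\textbf{44} (2008), 419--423.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge
Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Li26]{Li26}
M.~Li, \emph{On the generalized foliated cone theorem of rank one}, arXiv:2611.32733.

\bibitem[Sei66]{Sei66}
A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16}
(1966), 167--173.

\end{thebibliography}

\end{document}
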